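# Parsimonious Types beyond Primitive Recursion in Lambda-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract**

*Second-order parsimonious logic represents all primitive recursive functions, and it has been conjectured to represent no others. We refute this conjecture. We state our results in a type system for plain lambda-terms, Dual parsimonious affine logic (DPAL), obtained from Dual light affine logic by trading contraction and stratification for absorption. DPAL is a fragment of parsimonious logic. We show that at second order it represents every function provably total in Peano arithmetic, with derivations of bounded depth. More generally, one additional order of polymorphism recovers all the functions of the corresponding unrestricted calculus. Hence higher-order parsimonious logic represents exactly the functions of System $F_\omega$.*

## 1 Introduction

Type systems drawn from linear logic limit the cost of a program by limiting what it may copy. Light logics [7] do this through stratification. Parsimonious logic [10, 12] takes another route. It reads $!A$ as a stream of values of type $A$. A program may remove the head of a stream and keep the tail. It may neither split a stream in two (contraction) nor turn it into a stream of streams (digging).

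With simple types this discipline characterizes logarithmic space [10]. When quantifiers are instantiated only by formulas without $!$, it characterizes polynomial time, in uniform and non-uniform versions [12, 1]. With unrestricted polymorphism all primitive recursive functions become representable, and it was conjectured in this line of work that nothing more does [10, 11, 12].[^1] To our knowledge, no function outside that class has been shown to be representable.

[^1]: We paraphrase the conjecture from memory. The theorems below are stated independently of its wording.

We state our results in a type system modelled on Baillot and Terui's Dual light affine logic (DLAL) [4]. They replace the modality $!$ by a second arrow, and allow an argument of that arrow at most one occurrence of a free variable. Types can then be assigned to ordinary lambda-terms. We carry this design over to parsimonious logic and call the result DPAL. In DLAL these restricted arguments keep terms small. Here they turn out to be enough to simulate arbitrary duplication:

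- The conjecture is false. A short second-order DPAL term computes Ackermann's function (Proposition 5).
- Second-order DPAL represents every function of Gödel's System $T$. Derivations of one fixed depth suffice (Theorem 10 and Proposition 13).
- Every function of $F_n$ is representable in DPAL of order $n+1$. Higher-order parsimonious logic therefore has exactly the power of $F_\omega$ (Corollary 11).

We do not determine the exact class at second order. We place it between System $T$ and System $F$.

The method is to keep every duplicable value in a store that is passed along linearly. A program that needs a value twice reads the store twice. The code that performs a reading is closed, so it can be supplied as a stream at no cost. Polymorphism lets the store grow without recursive types.

Several ingredients come from earlier work. The Ackermann term uses the existential encoding of objects of Pierce and Turner [14]. O'Hearn and Reynolds [13] translate Algol into polymorphic linear lambda-calculus, with procedures that are polymorphic in extensions of the store. They keep the full exponential, whereas we use the store to eliminate it. Our treatment of type variables follows the call-by-name forcing translation of Jaber *et al.* [9], and our correctness proof uses step indices [3].

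The closest results on expressiveness concern monomorphic linear calculi. Dal Lago [5] obtains the primitive recursive functions from linear higher-order recursion with closed step functions. Alves *et al.* [2] recover System $T$ by allowing step functions with free variables, which the iterator copies once they have become closed. That mechanism amounts to digging, and is unavailable here.

## 2 Background on parsimonious logic

**Notations.** We write $I$ for $\lambda x.x$ and $\overline n$ for the Church integer $\lambda f.\lambda x.f^n x$. Between pure lambda-terms, $=$ denotes $\beta$-conversion.

Kinds are given by $\kappa ::= * \mid \kappa\to\kappa$. Their order is defined by $\mathrm{ord}(*)=0$ and $\mathrm{ord}(\kappa\to\kappa')=\max(\mathrm{ord}(\kappa)+1,\mathrm{ord}(\kappa'))$. A type system has *order $n$* if its type variables have kinds of order at most $n-2$. Thus order 1 has no type variables, order 2 is ordinary polymorphism, and order $\omega$ has no restriction. Types may contain abstractions and applications, and are identified up to $\beta$-conversion. We omit the kind $*$.

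### 2.1 Parsimonious logic

For $n\ge2$, let $\mathrm{PL}_n$ be intuitionistic affine logic of order $n$, with connectives $\multimap,\forall,!$ and two exponential rules:

$$\frac{B_1,\dots,B_k\vdash A}{!B_1,\dots,!B_k\vdash\, !A}\ (\text{promotion})
\qquad\qquad
\frac{\Gamma,A,!A\vdash C}{\Gamma,!A\vdash C}\ (\text{absorption})$$

The original system also has a rule that adds a head to a stream. We never use it, so our lower bounds apply to that system as well.

Erasing $!$ turns a proof into a typed lambda-term, with absorption becoming the identification of two variables. Cut elimination preserves this term up to $\beta$-conversion. The function computed by a proof is therefore the one computed by its term.

Integers have type $\forall X.\,!(X\multimap X)\multimap X\multimap X$. A term $t$ from integers to integers *represents* $f:\mathbb N\to\mathbb N$ if $t\,\overline m=\overline{f(m)}$ for all $m$. Let $\mathcal P_n$ be the class of functions represented in $\mathrm{PL}_n$. The conjecture says that $\mathcal P_2$ consists of the primitive recursive functions.

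### 2.2 The unrestricted calculi

Let $S_n$ be the usual Curry-style lambda-calculus of order $n$, with connectives $\to,\forall$ and a base type $\mathsf{Nat}$. Its terms are

$$t,u,v ::= x\mid \lambda x.t\mid t\,u\mid \underline m\mid \mathsf{succ}(t)\mid \mathsf{iter}(t,u,v).$$

Here $\underline m:\mathsf{Nat}$, and $\mathsf{succ}(t):\mathsf{Nat}$ when $t:\mathsf{Nat}$. Moreover $\mathsf{iter}(t,u,v):A$ when $t:\mathsf{Nat}$, $u:A\to A$ and $v:A$. The size $|t|$ is the number of nodes of $t$. The reduction rules are

$$(\lambda x.t)\,u\longrightarrow t[u/x],\qquad
\mathsf{succ}(\underline m)\longrightarrow\underline{m+1},\qquad
\mathsf{iter}(\underline m,u,v)\longrightarrow u^m v .$$

*Evaluation* applies these rules in the contexts

$$E::=[\,]\mid E\,u\mid \mathsf{succ}(E)\mid\mathsf{iter}(E,u,v).$$

We write $t\Downarrow_j m$ if $t$ evaluates to $\underline m$ in at most $j$ steps. Let $\mathcal F_n$ be the class of functions defined by closed terms of type $\mathsf{Nat}\to\mathsf{Nat}$ in $S_n$. We use the following classical facts.

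**Theorem 1 ([6, 8])** *Reduction in $S_\omega$ is confluent and strongly normalizing. A closed term of type $\mathsf{Nat}$ evaluates to its normal form, which is a numeral. For $n\geq2$, $\mathcal F_n$ is also the class of functions represented on Church integers in $F_n$. The classes $\mathcal F_1$, $\mathcal F_2$ and $\mathcal F_\omega$ consist of the functions provably total in first-order, second-order and higher-order arithmetic respectively.*

In particular $S_1$ is a presentation of System $T$.

### 2.3 Discussion

The usual definition of Ackermann's function iterates the functional that maps $g$ to $\lambda m.g^{m+1}(1)$. The result of this functional must itself be iterated, so it has to be a stream. Each element of that stream needs a stream of copies of $g$. This is digging, and its absence makes the conjecture plausible.

However, the calls to $g$ occur one after another. A single stream can serve all of them, provided that each caller hands it back. The difficulty is to give a fixed type to such a function, since the number of streams it holds grows during the computation. Polymorphism supplies that type.

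## 3 Dual parsimonious affine logic (DPAL)

The types of $\mathrm{DPAL}_n$ are those of order $n$ built with $\multimap$, $\Rightarrow$ and $\forall$. In a judgement $\Gamma;\Delta\vdash t:A$, the variables of $\Gamma$ stand for streams and those of $\Delta$ are affine. We write $\vdash t:A$ when both contexts are empty. The rules are in Figure 1, with three conventions:

- Contexts joined by a comma have disjoint variables.
- In ($\forall$ i), $X$ is not free in $\Gamma,\Delta$.
- In ($\Rightarrow$ e), the right premise may also be $\vdash u:A$, in which case nothing is added to $\Gamma$.

$$\frac{}{;x:A\vdash x:A}\,(\mathrm{Id})
\qquad
\frac{\Gamma;\Delta\vdash t:A}{\Gamma,\Gamma';\Delta,\Delta'\vdash t:A}\,(\mathrm{Weak})
\qquad
\frac{\Gamma,x:A;\Delta,y:A\vdash t:B}{\Gamma,x:A;\Delta\vdash t[x/y]:B}\,(\mathrm{Abs})$$

$$\frac{\Gamma;\Delta,x:A\vdash t:B}{\Gamma;\Delta\vdash\lambda x.t:A\multimap B}\,(\multimap\mathrm i)
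\qquad
\frac{\Gamma;\Delta\vdash t:A\multimap B\quad\Gamma';\Delta'\vdash u:A}{\Gamma,\Gamma';\Delta,\Delta'\vdash t\,u:B}\,(\multimap\mathrm e)$$

$$\frac{\Gamma,x:A;\Delta\vdash t:B}{\Gamma;\Delta\vdash\lambda x.t:A\Rightarrow B}\,(\Rightarrow\mathrm i)
\qquad
\frac{\Gamma;\Delta\vdash t:A\Rightarrow B\quad ;z:C\vdash u:A}{\Gamma,z:C;\Delta\vdash t\,u:B}\,(\Rightarrow\mathrm e)$$

$$\frac{\Gamma;\Delta\vdash t:A}{\Gamma;\Delta\vdash t:\forall X^\kappa.A}\,(\forall\,\mathrm i)
\qquad
\frac{\Gamma;\Delta\vdash t:\forall X^\kappa.A\quad B\text{ of kind }\kappa}{\Gamma;\Delta\vdash t:A[B/X]}\,(\forall\,\mathrm e)$$

**Figure 1. Natural deduction for DPAL**

At second order these are the rules of DLAL, with (Abs) in place of contraction and the rules for $\S$. The *depth* of a derivation is the largest number of right premises of ($\Rightarrow$ e) on one branch.

**Remark 2** *A stream variable may be used any number of times through (Abs), but it can be passed on as a stream only once. In our constructions every argument of $\Rightarrow$ is either a closed term or a single variable.*

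The type of integers is $N:=\forall X.(X\multimap X)\Rightarrow X\multimap X$. We have $\vdash\overline m:N$ by $m$ uses of (Abs). We also have $\vdash\mathit{suc}:N\multimap N$, where $\mathit{suc}:=\lambda n.\lambda f.\lambda x.f\,(n\,f\,x)$. Let $\mathcal D_n$ be the class of functions represented by closed terms of type $N\multimap N$ in $\mathrm{DPAL}_n$.

**Proposition 3** *For $2\le n\le\omega$, we have $\mathcal D_n\subseteq\mathcal P_n\subseteq\mathcal F_n$.*

*Proof.* Read $A\Rightarrow B$ as $!A\multimap B$, and $\Gamma;\Delta$ as $!\Gamma,\Delta$. Then (Abs) is absorption, and ($\Rightarrow$ e) is a promotion followed by an application. The other rules are those of affine logic, and the lambda-term is unchanged. This gives the first inclusion. Erasing $!$ maps a proof of $\mathrm{PL}_n$ to a typing of its term in $F_n$, which gives the second. ∎

We use pairs, and triples whose last two components are streams:

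$$\begin{aligned}
A\otimes B&:=\forall Z.(A\multimap B\multimap Z)\multimap Z, & \langle a,b\rangle&:=\lambda z.z\,a\,b,\\
\sigma[A,B]&:=\forall Z.(\sigma\multimap A\Rightarrow B\Rightarrow Z)\multimap Z, & \langle w,a,b\rangle&:=\lambda z.z\,w\,a\,b.
\end{aligned}$$

We write $\mathsf{let}\ \langle x,y\rangle=t\ \mathsf{in}\ u$ for $t\,(\lambda x.\lambda y.u)$, and similarly for triples.

**Remark 4** *When a triple is built, its last two components may be stream variables or closed terms. When it is opened, they are bound to stream variables.*

We can already refute the conjecture. Recall that Ackermann's function is given by $a_0(m)=m+1$ and $a_{k+1}(m)=a_k^{m+1}(1)$. The map $(k,m)\mapsto a_k(m)$ is not primitive recursive.

**Proposition 5** *There is a closed term $\mathit{ack}:N\multimap N\multimap N$ of $\mathrm{DPAL}_2$ such that $\mathit{ack}\,\overline k\,\overline m=\overline{a_k(m)}$ for all $k,m$.*

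*Proof.* An object consists of a hidden state and a stream of methods that return the state. Put

$$U(Y):=Y\multimap N\multimap Y\otimes N,\qquad O:=\forall Z.(\forall Y.\,Y\multimap U(Y)\Rightarrow Z)\multimap Z,$$

and $\mathit{obj}(b,f):=\lambda z.z\,b\,f$. Define:

$$\begin{aligned}
\mathit{call}&:=\lambda o.\lambda n.\,o\,(\lambda b.\lambda f.\ \mathsf{let}\ \langle b',r\rangle=f\,b\,n\ \mathsf{in}\ \langle \mathit{obj}(b',f),r\rangle)&&:U(O)\\
\mathit{again}&:=\lambda z.\ \mathsf{let}\ \langle o,r\rangle=z\ \mathsf{in}\ \mathit{call}\,o\,r&&:O\otimes N\multimap O\otimes N\\
\mathit{next}&:=\lambda o.\,\mathit{obj}\big(o,\ \lambda o'.\lambda n.\,\mathit{again}\,(n\ \mathit{again}\ \langle o',\overline1\rangle)\big)&&:O\multimap O\\
\mathit{start}&:=\mathit{obj}(I,\ \lambda b.\lambda n.\langle b,\mathit{suc}\,n\rangle)&&:O
\end{aligned}$$

In $\mathit{call}$, the stream $f$ is used once by (Abs) and passed on once. In $\mathit{next}$, $Y$ is instantiated by $O$. All other arguments of $\Rightarrow$ are closed.

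Say that $o$ *computes* $g$ if $\mathit{call}\,o\,\overline m=\langle o,\overline{g(m)}\rangle$ for all $m$. This holds for $o=\mathit{obj}(b,f)$ whenever $f\,b\,\overline m=\langle b,\overline{g(m)}\rangle$ for all $m$. Hence $\mathit{start}$ computes $a_0$.

If $o$ computes $g$, then $\mathit{again}^{m+1}\langle o,\overline 1\rangle=\langle o,\overline{g^{m+1}(1)}\rangle$. So $\mathit{next}\,o$ computes $m\mapsto g^{m+1}(1)$. It follows that $\overline k\ \mathit{next}\ \mathit{start}$ computes $a_k$, and we take

$$\mathit{ack}:=\lambda k.\lambda n.\ \mathsf{let}\ \langle o,r\rangle=\mathit{call}\,(k\ \mathit{next}\ \mathit{start})\,n\ \mathsf{in}\ r. \qquad ∎$$

These objects do not suffice at higher types. An object cannot be called while it is already running, and two closures cannot both own it. The next section removes both limitations.

## 4 Expressiveness of DPAL

### 4.1 Stores and links

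We use $\sigma,\tau$ for types of stores. Put

$$G(\sigma,A):=\sigma\multimap\sigma\otimes A,\qquad H(\sigma',\sigma):=\forall Z.\,G(\sigma,Z)\multimap G(\sigma',Z).$$

A closed term of type $G(\sigma,A)$ is a *reader*: it extracts a value and returns the store. A closed term of type $H(\sigma',\sigma)$ is a *link*: it lets the readers of an old store work on a newer one. Closed terms may have free type variables in their types. Being closed, readers and links can always be given as arguments of $\Rightarrow$.

Define:

$$\begin{aligned}
h\circ h'&:=\lambda g.\,h\,(h'\,g)\\
\mathit{up}&:=\lambda g.\lambda z.\ \mathsf{let}\ \langle w,a,b\rangle=z\ \mathsf{in}\ \mathsf{let}\ \langle w',c\rangle=g\,w\ \mathsf{in}\ \langle\langle w',a,b\rangle,c\rangle\\
p&:=\lambda z.\ \mathsf{let}\ \langle w,a,b\rangle=z\ \mathsf{in}\ \langle\langle w,a,b\rangle,a\rangle\\
q&:=\lambda z.\ \mathsf{let}\ \langle w,a,b\rangle=z\ \mathsf{in}\ \langle\langle w,a,b\rangle,b\rangle\\
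\mathit{via}(h,g)&:=\lambda g'.\lambda w.\ \mathsf{let}\ \langle w',\ell\rangle=g\,w\ \mathsf{in}\ h\,(\ell\,g')\,w'\\
\mathit{home}&:=\mathit{via}(\mathit{up},p)
\end{aligned}$$

**Lemma 6 (Typing of links)**

1. *$\vdash I:H(\sigma,\sigma)$. If $\vdash h:H(\sigma'',\sigma')$ and $\vdash h':H(\sigma',\sigma)$, then $\vdash h\circ h':H(\sigma'',\sigma)$.*
2. *$\vdash \mathit{up}:H(\sigma[A,B],\sigma)$, $\ \vdash p:G(\sigma[A,B],A)$ and $\vdash q:G(\sigma[A,B],B)$.*
3. *If $\vdash h:H(\sigma,\tau)$ and $\vdash g:G(\sigma,H(\tau,\tau'))$, then $\vdash \mathit{via}(h,g):H(\sigma,\tau')$.*
4. *$\vdash\mathit{home}:H(\sigma'[H(\sigma',\sigma),B],\sigma)$.*

*Proof.* In $p$, the variable $a$ is passed as a stream to the new triple and used once more by (Abs). The same holds for $b$ in $q$. Every other variable in these terms occurs once.

For (3), take $g':G(\tau',Z)$. Then $\ell\,g':G(\tau,Z)$ and $h\,(\ell\,g'):G(\sigma,Z)$. Item (4) follows from (2) and (3). ∎

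The behaviour of these terms can be described without types.

**Definition 1** *Let all terms be closed. We say that $g$ reads $a$ in $w$ if $g\,w=\langle w,a\rangle$. We say that $h$ links $w'$ to $w$ if, whenever $g$ reads $a$ in $w$, the term $h\,g$ reads $a$ in $w'$.*

**Lemma 7 (Behaviour of links)**

1. *$I$ links $w$ to $w$. If $h$ links $w''$ to $w'$ and $h'$ links $w'$ to $w$, then $h\circ h'$ links $w''$ to $w$.*
2. *$\mathit{up}$ links $\langle w,a,b\rangle$ to $w$. In this triple, $p$ reads $a$ and $q$ reads $b$.*
3. *If $h$ links $w$ to $w_1$, $g$ reads $\ell$ in $w$, and $\ell$ links $w_1$ to $w_2$, then $\mathit{via}(h,g)$ links $w$ to $w_2$.*
4. *If $\ell$ links $w'$ to $w$, then $\mathit{home}$ links $\langle w',\ell,b\rangle$ to $w$.*

*Proof.* Items (1) and (2) follow by unfolding the definitions. For (3), let $g'$ read $a$ in $w_2$. Then $\ell\,g'$ reads $a$ in $w_1$, so

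$$\mathit{via}(h,g)\,g'\,w=h\,(\ell\,g')\,w=\langle w,a\rangle.$$

Item (4) follows from (2) and (3). ∎

Item (3) is the essential one. A link received at run time is a stream and cannot be shared. Once it has been placed in the store, it is replaced by a closed term, which can be written as often as we like.

### 4.2 The translation

A source type becomes a function of a store type. On kinds, put $*^\dagger:=*\to*$ and $(\kappa\to\kappa')^\dagger:=\kappa^\dagger\to\kappa'^\dagger$. This raises the order by one. On types, put

$$\begin{aligned}
\mathsf{Nat}^\dagger&:=\lambda\tau.\,\forall R.\,K(\tau,R)\multimap R\\
(A\to B)^\dagger&:=\lambda\tau.\,M_A(\tau)\Rightarrow\forall\tau'.\,H(\tau,\tau')\Rightarrow B^\dagger\tau'\\
(\forall X^\kappa.A)^\dagger&:=\lambda\tau.\,\forall X^{\kappa^\dagger}.\,A^\dagger\tau
\end{aligned}$$

where

$$\begin{aligned}
K(\tau,R)&:=\forall\sigma'.\,H(\sigma',\tau)\Rightarrow\sigma'\multimap N\multimap R\\
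M_A(\sigma)&:=\forall\sigma'.\forall\tau.\,H(\sigma',\sigma)\Rightarrow H(\sigma',\tau)\Rightarrow\sigma'\multimap A^\dagger\tau .
\end{aligned}$$

The translation commutes with type variables, type abstraction and type application, the kinds being translated by $\dagger$. It therefore commutes with substitution and preserves conversion. Types of order $n$ go to types of order $n+1$. For $n=1$ the abstractions $\lambda\tau$ disappear after normalizing, and only ordinary second-order types remain.

A term of type $A^\dagger\tau$ waits for arguments that were created in a store of type $\tau$. A term of type $M_A(\sigma)$ is a suspended computation created in a store of type $\sigma$. It can be run in any later store, given one link to its own store and one to the store of its arguments.

An *environment* $e$ assigns to source variables $x$ pairs $(g_x,h_x)$ of closed terms. For closed $h$, the environment $h\cdot e$ assigns $(h\,g_x,\ h\circ h_x)$ to $x$.

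Figure 2 defines a term $[\![t]\!](e,k,w)$ and a closed term $\mathit{th}(t,e)$. Here $k$ is closed, $w$ is a term standing for the current store, and bound variables are fresh. The definition is by induction on $|t|$, which is legitimate because $|u\,y|<|\mathsf{iter}(t,u,v)|$.

$$\begin{aligned}
[\![x]\!](e,k,w)&:=\mathsf{let}\ \langle w',d\rangle=g_x\,w\ \mathsf{in}\ d\,h_x\,k\,w'\\
[\![t\,u]\!](e,k,w)&:=[\![t]\!](e,I,w)\ \ \mathit{th}(u,e)\ \ k\\
[\![\lambda x.t]\!](e,k,w)&:=\lambda d.\lambda\ell.\ [\![t]\!]\big((\mathit{up}\cdot e)[x\mapsto(p,\mathit{up}\circ k)],\ \mathit{via}(\mathit{up}\circ k,q),\ \langle w,d,\ell\rangle\big)\\
[\![\underline m]\!](e,k,w)&:=\lambda c.\ c\,k\,w\,\overline m\\
[\![\mathsf{succ}(t)]\!](e,k,w)&:=\lambda c.\ [\![t]\!](e,k,w)\ \big(\lambda\ell.\lambda w'.\lambda n.\ c\,\ell\,w'\,(\mathit{suc}\,n)\big)\\
[\![\mathsf{iter}(t,u,v)]\!](e,k,w)&:=[\![t]\!](e,I,w)\ \ \mathit{loop}(u,v,e,k)\\[4pt]
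\mathit{th}(t,e)&:=\lambda\ell.\lambda\ell'.\lambda w.\ [\![t]\!]\big(\mathit{home}\cdot e,\ \mathit{via}(\mathit{up},q),\ \langle w,\ell,\ell'\rangle\big)
\end{aligned}$$

With $y$ fresh and $e':=(\mathit{home}\cdot e)[y\mapsto(q,\mathit{up})]$:

$$\begin{aligned}
\mathit{base}&:=\lambda\ell.\lambda d.\lambda w.\ [\![y]\!](e',\ \mathit{home}\circ k,\ \langle w,\ell,d\rangle)\\
\mathit{step}&:=\lambda r.\lambda\ell.\lambda d.\lambda w.\ r\ \ \mathit{home}\ \ \mathit{th}(u\,y,e')\ \ \langle w,\ell,d\rangle\\
\mathit{loop}(u,v,e,k)&:=\lambda\ell.\lambda w.\lambda n.\ n\ \ \mathit{step}\ \ \mathit{base}\ \ \mathit{home}\ \ \mathit{th}(v,\mathit{home}\cdot e)\ \ \langle w,\ell,I\rangle
\end{aligned}$$

**Figure 2. Translation of terms**

The clause for a variable reads one copy of its value and gets the store back *before* running that copy. The same variable can therefore be called again during its own call.

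### 4.3 Typing

Let $\Theta$ be a source context. We say that $e$ is *typed at $\sigma$ for $\Theta$* if for each $x:A$ in $\Theta$ there is a type $\sigma_x$ with

$$\vdash g_x:G(\sigma,M_A(\sigma_x))\qquad\text{and}\qquad\vdash h_x:H(\sigma,\sigma_x).$$

If moreover $\vdash h:H(\sigma',\sigma)$, then $h\cdot e$ is typed at $\sigma'$ for $\Theta$.

**Lemma 8 (Typing)** *Let $\Theta\vdash t:A$ in $S_n$, and let $e$ be typed at $\sigma$ for $\Theta$. Then in $\mathrm{DPAL}_{n+1}$:*

1. *If $\vdash k:H(\sigma,\tau)$ and $\Gamma;\Delta\vdash w:\sigma$, then $\Gamma;\Delta\vdash[\![t]\!](e,k,w):A^\dagger\tau$.*
2. *$\vdash\mathit{th}(t,e):M_A(\sigma)$.*

*Proof.* We first derive (2) from (1). Take fresh $\sigma',\tau$, stream variables $\ell:H(\sigma',\sigma)$ and $\ell':H(\sigma',\tau)$, and an affine variable $w:\sigma'$. The triple $\langle w,\ell,\ell'\rangle$ has type

$$\sigma^+:=\sigma'[H(\sigma',\sigma),H(\sigma',\tau)].$$

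By Lemma 6, $\mathit{home}:H(\sigma^+,\sigma)$ and $\mathit{via}(\mathit{up},q):H(\sigma^+,\tau)$. Apply (1) at $\sigma^+$, abstract the three variables, and generalize $\tau$ and $\sigma'$.

We prove (1) by induction on the height of the source derivation.

(Case 1) Variable. We have $d:M_A(\sigma_x)$. Instantiate its quantifiers by $\sigma$ and $\tau$. The arguments $h_x$ and $k$ are closed, so ($\Rightarrow$ e) applies to both.

(Case 2) Application, with $t:B\to A$ and $u:B$. The induction hypothesis gives $[\![t]\!](e,I,w):(B\to A)^\dagger\sigma$ and $\vdash\mathit{th}(u,e):M_B(\sigma)$. Apply the former to the latter, instantiate $\tau'$ by $\tau$, and apply the result to $k$. Both arguments are closed.

(Case 3) Abstraction, with $A=B\to C$. Take a fresh $\tau'$ and stream variables $d:M_B(\tau)$ and $\ell:H(\tau,\tau')$. The new store has type $\sigma^+:=\sigma[M_B(\tau),H(\tau,\tau')]$. By Lemma 6,

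$$p:G(\sigma^+,M_B(\tau)),\qquad \mathit{up}\circ k:H(\sigma^+,\tau),\qquad \mathit{via}(\mathit{up}\circ k,q):H(\sigma^+,\tau').$$

So the extended environment is typed at $\sigma^+$ for $\Theta,x:B$, and the body has type $C^\dagger\tau'$. Abstract $\ell$, generalize $\tau'$, and abstract $d$.

(Case 4) Numeral or successor. Take a fresh $R$ and an affine variable $c:K(\tau,R)$. Then $c\,k\,w\,\overline m$ has type $R$. In the successor clause, the new continuation has type $K(\tau,R)$ and uses $c$ once, so the body again has type $R$. Abstract $c$ and generalize $R$.

(Case 5) Iteration at type $A$. Put

$$Q:=\forall\sigma'.\,H(\sigma',\sigma)\Rightarrow M_A(\sigma')\Rightarrow\sigma'\multimap A^\dagger\tau.$$

In $\mathit{base}$ and $\mathit{step}$, the triple has type $\sigma^+:=\sigma'[H(\sigma',\sigma),M_A(\sigma')]$. We have $\mathit{home}:H(\sigma^+,\sigma)$, and $e'$ is typed at $\sigma^+$ for $\Theta,y:A$, with $\sigma_y=\sigma'$.

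Case 1 gives $\vdash\mathit{base}:Q$. The induction hypothesis for $u$, together with Cases 1 and 2, gives $\vdash\mathit{th}(u\,y,e'):M_A(\sigma^+)$. Instantiating $r:Q$ at $\sigma^+$ then gives $\vdash\mathit{step}:Q\multimap Q$.

In $\mathit{loop}$, instantiate $n:N$ at $Q$. Since $\mathit{step}$ is closed, $n\ \mathit{step}\ \mathit{base}$ has type $Q$. Instantiate it at $\sigma'[H(\sigma',\sigma),\forall X.X\multimap X]$, and use the induction hypothesis for $v$ at that store type. We obtain

$$\vdash\mathit{loop}(u,v,e,k):K(\sigma,A^\dagger\tau).\tag{1}$$

Finally $[\![t]\!](e,I,w)$ has type $\mathsf{Nat}^\dagger\sigma$, and we instantiate $R$ by $A^\dagger\tau$.

(Case 6) Quantifier rules and conversion. For an introduction, rename the eigenvariable away from $\sigma,\tau,\Gamma,\Delta$ and the types $\sigma_x$, and use ($\forall$ i). For an elimination, use ($\forall$ e) and $(A[B/X])^\dagger=A^\dagger[B^\dagger/X]$. Conversion is preserved by $\dagger$. ∎

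### 4.4 Correctness

The argument is untyped. All terms and evaluation contexts in the following definition are closed, and $\pi$ ranges over finite sequences of lambda-terms. Call $E$ *applicative* if it has the form $E'[[\,]\,u]$, and *numeric* otherwise.

**Definition 2** *We define two relations, "$d\models_j u$ at $w$" and "$\pi\models_j E$ at $w$".*

- *$d\models_j u$ at $w$ if the following holds for every $i\le j$. Suppose that $\ell$ links $w'$ to $w$, that $\ell'$ links $w'$ to $w_1$, and that $\pi\models_i E$ at $w_1$. Then $E[u]\Downarrow_i m$ implies $d\,\ell\,\ell'\,w'\,\pi=\overline m$.*
- *For $E=E'[[\,]\,u]$, we have $\pi\models_j E$ at $w$ if $\pi=(d,\ell,\pi')$, where $d\models_i u$ at $w$ for all $i<j$, the term $\ell$ links $w$ to some $w_2$, and $\pi'\models_j E'$ at $w_2$.*
- *For numeric $E$, we have $\pi\models_j E$ at $w$ if $\pi=(c,\pi')$ and, whenever $\ell$ links $w'$ to $w$ and $E[\underline a]\Downarrow_j m$, we have $c\,\ell\,w'\,\overline a\,\pi'=\overline m$.*

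The definition is well founded. The second relation at index $j$ refers only to the first at smaller indices and to itself on smaller contexts. Both relations are preserved when $j$ decreases.

Let $\theta$ map source variables to closed source terms. We write $e\models_j\theta$ at $w$ if for each $x$ in its domain there are $d_x$ and $w_x$ such that:

- $g_x$ reads $d_x$ in $w$;
- $h_x$ links $w$ to $w_x$;
- $d_x\models_j\theta(x)$ at $w_x$.

If moreover $h$ links $w'$ to $w$, then $h\cdot e\models_j\theta$ at $w'$, by Lemma 7 (1).

**Lemma 9 (Simulation)** *Let $e\models_j\theta$ at $w$, with $t\theta$ closed.*

1. *If $k$ links $w$ to $w_1$, $\pi\models_j E$ at $w_1$, and $E[t\theta]\Downarrow_j m$, then $[\![t]\!](e,k,w)\,\pi=\overline m$.*
2. *$\mathit{th}(t,e)\models_j t\theta$ at $w$.*

*Proof.* We use induction on $|t|$, for all values of the other parameters.

First, (2) follows from (1) for the same $t$. Take $i,\ell,\ell',w',w_1$ as in Definition 2. By Lemma 7, $\mathit{home}$ links $\langle w',\ell,\ell'\rangle$ to $w$, and $\mathit{via}(\mathit{up},q)$ links it to $w_1$. Apply (1) at this store, with index $i$. We now prove (1).

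(Case 1) $t$ is a variable $x$. The left side equals $d_x\,h_x\,k\,w\,\pi$. This is $\overline m$, because $d_x\models_j\theta(x)$ at $w_x$.

(Case 2) $t$ is $t'\,u$. By (2) for $u$, we have $(\mathit{th}(u,e),k,\pi)\models_j E[[\,]\,u\theta]$ at $w$. Apply (1) to $t'$ with the link $I$.

(Case 3) $t$ is $\lambda x.t'$. Since evaluation reaches a numeral, we have $E=E'[[\,]\,u]$, $j\geq1$, and $E'[t'\theta[u/x]]\Downarrow_{j-1}m$. Hence $\pi=(d,\ell,\pi')$, where $d\models_{j-1}u$ at $w_1$, the term $\ell$ links $w_1$ to some $w_2$, and $\pi'\models_{j-1}E'$ at $w_2$.

Let $w^+:=\langle w,d,\ell\rangle$. By Lemma 7, $p$ reads $d$ in $w^+$ and $\mathit{up}\circ k$ links $w^+$ to $w_1$. So the extended environment is related to $\theta[x\mapsto u]$ at $w^+$, with index $j-1$. Also $\mathit{via}(\mathit{up}\circ k,q)$ links $w^+$ to $w_2$. Apply (1) to $t'$.

(Case 4) $t$ is $\underline a$. An applied numeral is stuck, so $E$ is numeric and $\pi=(c,\pi')$. The left side equals $c\,k\,w\,\overline a\,\pi'$, which is $\overline m$.

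(Case 5) $t$ is $\mathsf{succ}(t')$. Again $E$ must be numeric, so $\pi=(c,\pi')$. Let $c'$ be the new continuation in Figure 2. Then $c'\,\ell\,w'\,\overline a=c\,\ell\,w'\,\overline{a+1}$, and $E[\mathsf{succ}(\underline a)]$ evaluates in one step to $E[\underline{a+1}]$. Hence $(c',\pi')\models_j E[\mathsf{succ}([\,])]$ at $w_1$. Apply (1) to $t'$.

(Case 6) $t$ is $\mathsf{iter}(t',u,v)$. It suffices to prove

$$(\mathit{loop}(u,v,e,k),\pi)\models_j E[\mathsf{iter}([\,],u\theta,v\theta)]\ \text{ at } w,\tag{2}$$

and then to apply (1) to $t'$ with the link $I$. We show the following by induction on $a$:

> If $\ell$ links $w'$ to $w$, $d\models_j b$ at $w'$, and $E[(u\theta)^a\,b]\Downarrow_j m'$, then $(\mathit{step}^a\,\mathit{base})\,\ell\,d\,w'\,\pi=\overline{m'}$.

Let $w^+:=\langle w',\ell,d\rangle$. Then $\mathit{home}$ links $w^+$ to $w$. Moreover $q$ reads $d$ in $w^+$, and $\mathit{up}$ links $w^+$ to $w'$. Hence $e'\models_j\theta[y\mapsto b]$ at $w^+$.

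For $a=0$, the left side is $[\![y]\!](e',\mathit{home}\circ k,w^+)\,\pi$, and Case 1 applies.

For $a+1$, the left side is

$$(\mathit{step}^a\,\mathit{base})\ \ \mathit{home}\ \ \mathit{th}(u\,y,e')\ \ w^+\ \pi.$$

Part (2) of the lemma for $u\,y$ gives $\mathit{th}(u\,y,e')\models_j(u\theta)\,b$ at $w^+$. The claim for $a$ now applies.

To obtain formula (2), let $\ell$ link $w'$ to $w$, and suppose that $E[\mathsf{iter}(\underline a,u\theta,v\theta)]\Downarrow_j m'$. Then $E[(u\theta)^a\,(v\theta)]\Downarrow_j m'$. With $w_0:=\langle w',\ell,I\rangle$, we have

$$\mathit{loop}(u,v,e,k)\,\ell\,w'\,\overline a\,\pi=(\mathit{step}^a\,\mathit{base})\ \ \mathit{home}\ \ \mathit{th}(v,\mathit{home}\cdot e)\ \ w_0\ \pi .$$

Here $\mathit{home}$ links $w_0$ to $w$. Part (2) of the lemma for $v$ gives $\mathit{th}(v,\mathit{home}\cdot e)\models_j v\theta$ at $w_0$. By the claim, the right side is $\overline{m'}$. ∎

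### 4.5 Representable functions

**Theorem 10 (Representation)** *For every finite $n\geq1$,*

$$\mathcal F_n\ \subseteq\ \mathcal D_{n+1}\ \subseteq\ \mathcal P_{n+1}\ \subseteq\ \mathcal F_{n+1}.$$

*In particular, every function provably total in Peano arithmetic is representable in second-order parsimonious logic.*

*Proof.* By Proposition 3, only the first inclusion remains. Let $t:\mathsf{Nat}\to\mathsf{Nat}$ be a closed term of $S_n$ defining $f$. The input will be an affine variable, so we use it once, as an iterator.

Put $u:=\lambda g.\lambda x.\,g\,(\mathsf{succ}(x))$. The closed term $\mathsf{iter}(\underline a,u,t)\,\underline0$ has type $\mathsf{Nat}$ and reduces to $t\,\underline a$. By Theorem 1,

$$\mathsf{iter}(\underline a,u,t)\,\underline0\ \Downarrow_j f(a)\quad\text{for some }j.$$

Let $\mathit{fin}:=\lambda\ell.\lambda w.\lambda x.x$, and define

$$F:=\lambda x.\ \mathit{loop}(u,t,\emptyset,I)\ \ I\ \ I\ \ x\ \ \mathit{th}(\underline0,\emptyset)\ \ I\ \ \mathit{fin}.$$

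The second of the two consecutive arguments $I$ is the initial store, of type $\sigma_0:=\forall X.X\multimap X$. The other occurrences of $I$ are links.

By formula (1), the loop has type $K(\sigma_0,(\mathsf{Nat}\to\mathsf{Nat})^\dagger\sigma_0)$. We also have $\vdash\mathit{th}(\underline0,\emptyset):M_{\mathsf{Nat}}(\sigma_0)$ and $\vdash\mathit{fin}:K(\sigma_0,N)$. Hence $\vdash F:N\multimap N$ in $\mathrm{DPAL}_{n+1}$.

For every $j$, Definition 2 gives $(\mathit{fin})\models_j[\,]$ at $I$. By Lemma 9, it follows that

$$(\mathit{th}(\underline0,\emptyset),I,\mathit{fin})\models_j[\,]\,\underline0\quad\text{at } I.$$

Formula (2), for this context and the empty environment, now yields $F\,\overline a=\overline{f(a)}$. ∎

**Corollary 11** *$\mathcal D_\omega=\mathcal P_\omega=\mathcal F_\omega$. Thus higher-order parsimonious logic represents exactly the functions provably total in higher-order arithmetic.*

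*Proof.* Every derivation has finite order. Take unions in Theorem 10. ∎

**Corollary 12** *Peano arithmetic does not prove that all terms typable in $\mathrm{DPAL}_2$ have a normal form. The same holds for $\mathrm{PL}_2$.*

*Proof.* Suppose that it did. If $a$ codes a $\mathrm{DPAL}_2$ derivation of $\vdash F:N\multimap N$ and the normal form of $F\,\overline a$ is $\overline b$, put $\delta(a):=b+1$. Otherwise put $\delta(a):=0$.

The function $\delta$ would be provably total, hence in $\mathcal D_2$ by Theorem 10. Applying $\delta$ to the code of a derivation that represents it gives a contradiction. The statement for $\mathrm{PL}_2$ follows from the embedding in the proof of Proposition 3. ∎

In DLAL, fixing the depth of derivations fixes a polynomial bound on normalization [4]. The situation here is quite different.

**Proposition 13** *There is a constant $D$ such that every function of $\mathcal F_1$ is represented by a $\mathrm{DPAL}_2$ derivation of depth at most $D$.*

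*Proof.* Define $\nu(t)$ to be $0$ on variables and numerals, and put

$$\begin{aligned}
\nu(\lambda x.t)&=\nu(\mathsf{succ}(t))=\nu(t),\\
\nu(t\,u)&=\max(\nu(t),\nu(u)+1),\\
\nu(\mathsf{iter}(t,u,v))&=\max(\nu(t),\nu(u)+3,\nu(v)+1).
\end{aligned}$$

The readers and links that we construct have depth at most 1, since their only arguments of $\Rightarrow$ are variables. Following the cases of Lemma 8, the derivations for $[\![t]\!](e,k,w)$ and $\mathit{th}(t,e)$ therefore have depth at most $\nu(t)+2$, provided that the derivation for $w$ has depth at most 2. The term $F$ in Theorem 10 adds a constant.

It remains to bound $\nu$. By combinatory completeness, each function of $\mathcal F_1$ is defined by an applicative combination of typed instances of

$$\lambda xy.x,\qquad \lambda xyz.x\,z\,(y\,z),\qquad \underline0,\qquad \lambda x.\mathsf{succ}(x),\qquad \lambda xyz.\mathsf{iter}(x,y,z).$$

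Name the subterms of this combination from the leaves upwards. This gives a convertible term

$$(\lambda x_1.(\lambda x_2.\cdots(\lambda x_r.x_r)\,t_r\cdots)\,t_2)\,t_1,$$

where each $t_i$ is one of these five terms or an application of two earlier variables. Its value of $\nu$ is at most 4. ∎

## 5 Discussion on the second-order class

Theorem 10 gives $\mathcal F_1\subseteq\mathcal P_2\subseteq\mathcal F_2$. We do not know whether either inclusion is an equality.

The translation spends one order of polymorphism for a specific reason. A source type variable may be instantiated by a function type whose values refer to the store. Those values may be created after the instantiation, when the store is larger. The variable must therefore be translated as an operator on store types. System $T$ has no type variables, which is why second-order quantification suffices for it.

The construction also shows where the restriction in the polynomial time characterizations [12, 1] takes effect. A store type is a nest of triples containing streams, and we instantiate quantifiers by such types. That is exactly what those systems forbid.

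## 6 Conclusion and perspectives

Unrestricted polymorphism takes parsimonious logic far beyond primitive recursion. The second-order system contains the functions of System $T$, the third-order system contains those of System $F$, and the full hierarchy coincides with that of $F_\omega$. All of this happens in a fragment with two arrows, where every stream is created from a closed term.

The restriction on non-linear arguments that DPAL shares with DLAL thus limits complexity only in combination with other constraints, such as stratification or restricted instantiation. The main question left is the exact value of $\mathcal P_2$. It would also be useful to find a natural condition on instantiation under which the primitive recursive bound does hold.

## References

[1] M. Acclavio, G. Curzi and G. Guerrieri. Non-wellfounded parsimonious proofs and non-uniform complexity. arXiv preprint, 2024.

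[2] S. Alves, M. Fernández, M. Florido and I. Mackie. Gödel's system T revisited. *Theoretical Computer Science*, 411, 2010.

[3] A. W. Appel and D. McAllester. An indexed model of recursive types for foundational proof-carrying code. *ACM Transactions on Programming Languages and Systems*, 23, 2001.

[4] P. Baillot and K. Terui. Light types for polynomial time computation in lambda-calculus. In *Proceedings of LICS*, 2004.

[5] U. Dal Lago. The geometry of linear higher-order recursion. *ACM Transactions on Computational Logic*, 10, 2009.

[6] J.-Y. Girard. *Interprétation fonctionnelle et élimination des coupures de l'arithmétique d'ordre supérieur*. Thèse d'État, Université Paris VII, 1972.

[7] J.-Y. Girard. Light linear logic. *Information and Computation*, 143, 1998.

[8] J.-Y. Girard, Y. Lafont and P. Taylor. *Proofs and Types*. Cambridge University Press, 1989.

[9] G. Jaber, G. Lewertowski, P.-M. Pédrot, M. Sozeau and N. Tabareau. The definitional side of the forcing. In *Proceedings of LICS*, 2016.

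[10] D. Mazza. Simple parsimonious types and logarithmic space. In *Proceedings of CSL*, 2015.

[11] D. Mazza. *Polyadic Approximations in Logic and Computation*. Habilitation thesis, Université Paris 13, 2017.

[12] D. Mazza and K. Terui. Parsimonious types and non-uniform computation. In *Proceedings of ICALP*, 2015.

[13] P. W. O'Hearn and J. C. Reynolds. From Algol to polymorphic linear lambda-calculus. *Journal of the ACM*, 47, 2000.

[14] B. C. Pierce and D. N. Turner. Simple type-theoretic foundations for object-oriented programming. *Journal of Functional Programming*, 4, 1994.
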